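\documentclass[showpacs,aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Optimal entanglement concentration for electrons with charge
detection in one laboratory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an entanglement concentration protocol for $n$ electron
pairs in a state $\alpha|\!\uparrow\uparrow\rangle
+\beta|\!\downarrow\downarrow\rangle$ with unknown coefficients. One
party makes parity checks by charge detection, and the other acts
only on single spins. With $\mu=\min(|\alpha|^2,|\beta|^2)$, the
protocol delivers perfect Bell pairs at the rate $\mu$, or Bell
pairs with an exponentially small total error at any rate below
$2\mu$. For nearly equal coefficients these rates are $1/2$ and $1$,
against $1/3$ for the iterated two-pair protocol. We prove that the
yield of the first version and the worst-case fidelity of the second
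are the largest possible, for every $n$, when one party is limited
to single spins. If that party can make parity checks too, $O(n)$ of
them on her side suffice to obtain perfect pairs at the entropy of
entanglement, and this order is necessary.
\\
\textbf{keywords:} entanglement concentration, electrons, charge
detection, parity check, optimal yield
\end{abstract}
\pacs{03.67.Mn, 03.67.Bg, 03.67.Hk} \maketitle

Teleportation, dense coding and distributed quantum computation all
consume maximally entangled pairs, while real sources and channels
supply pairs of lower quality. The users must therefore improve
their pairs by local operations and classical communication. For
mixed states this is done by entanglement purification, which was
introduced by Bennett \emph{et al.} \cite{purify} in 1996 and
refined by Deutsch \emph{et al.} \cite{Deutsch} in the same year.
Recently, Takagi \emph{et al.} \cite{Takagi} showed that the hashing
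rate can be reached without knowledge of the mixed state, if both
users can process many systems collectively.

For pure states the corresponding task is entanglement
concentration. Let the squared Schmidt coefficients of a pair be $p$
and $q=1-p$, and let $\mu=\min(p,q)$. In 1996, Bennett \emph{et al.}
\cite{BBPS} gave two entanglement concentration protocols (ECPs).
Their Procrustean method yields $2\mu$ Bell pairs per input pair and
needs the coefficients. Their Schmidt projection method does not
need them, and it reaches the entropy $H(p)=-p\log_2p-q\log_2q$,
which no ECP can exceed. Kaye and Mosca \cite{Kaye} gave a circuit
for it, Matsumoto and Hayashi \cite{MH} treated an unknown Schmidt
basis, and Blume-Kohout \emph{et al.} \cite{BCG} found a streaming
version. These ECPs turn $n$ pairs into $nH(p)-O(\log n)$ perfect
ones, but each party has to run a collective compression circuit. In
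the hashing protocol of Renes and Boileau \cite{RB}, one party only
measures the stabilizers of a random code, and the output is
approximate. Much simpler ECPs, which compare two pairs by a parity
check, were given in 2001 by Yamamoto \emph{et al.} \cite{Yamamoto}
and Zhao \emph{et al.} \cite{Zhao}. Orthey \emph{et al.}
\cite{Orthey} have since determined the best success probability for
two pairs.

For mobile electrons, Beenakker \emph{et al.} \cite{Beenakker}
showed in 2004 that polarizing beam splitters (PBSs) and a charge
detector measure the parity of two spins nondestructively. Sheng,
Deng and Zhou \cite{SDZ} built an ECP for unknown coefficients on
this device, and raised its yield by reusing the failed instances.
In their ECP only one party, Bob, needs a charge detector. The other
party, Alice, rotates and measures single spins. We call an ECP
\emph{one-sided} if Alice acts on each of her spins separately, with
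no restriction on Bob or on the classical communication. Later
one-sided ECPs for electrons \cite{Ren,Sheng12} reach rates up to
$2\mu$, but they need the coefficients. For perfect pairs from
unknown coefficients, the best one-sided rate known to us is still
that of Ref.~\cite{SDZ}, which is $1/3$ at $p=1/2$.

In this Letter, we find the optimal one-sided ECP for any number of
pairs. Bob sorts his spins coherently, so that the collective
operation normally required of Alice becomes a relabeling of her
electrons. This gives perfect pairs at the rate $\mu$, and pairs
with an exponentially small total error at any rate below $2\mu$. We
prove matching upper bounds for every $n$. We also show that the
optimal yield of perfect pairs can be approached by iterating a weak
parity check. Finally, the sorting step gives $nH(p)-O(\log n)$
perfect pairs if Alice makes only $O(n)$ parity checks, and we prove
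that she cannot do with $o(n)$. The rates are compared in
Table~\ref{table}. As in Ref.~\cite{SDZ}, the spin basis is known
and the devices are ideal.

\begin{table}[b]
\caption{Bell pairs per input pair for large $n$. The output is
perfect except in the starred row, where the total error decreases
exponentially at any rate below the one shown.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{llll}
ECP & Alice uses & $\alpha,\beta$ & Rate\\ \hline
Ref.~\cite{SDZ} & single spins & unknown & $\le\mu-\mu^2/2$\\
Ref.~\cite{Ren} & single spins & known & $2\mu$\\
Eq.~(\ref{yield}) & single spins & unknown & $\mu$\\
Eq.~(\ref{fid})$^{*}$ & single spins & unknown & $2\mu$\\
Refs.~\cite{Kaye,BCG} & compression & unknown & $H(p)$\\
Eq.~(\ref{entropy}) & $O(n)$ checks & unknown & $H(p)$
\end{tabular}
\end{ruledtabular}
\end{table}

We now describe the protocol. We write $0$ for spin up and $1$ for
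spin down, and $|x|$ for the weight (the number of ones) of a string
$x$. Alice and Bob share $n$ pairs in the state
$\alpha|00\rangle+\beta|11\rangle$, with $q=|\alpha|^2$,
$p=|\beta|^2$ and $0<p<1$. The whole state is
\begin{eqnarray}
|\Psi\rangle&=&\sum_{k=0}^{n}\binom{n}{k}^{1/2}
\alpha^{n-k}\beta^{k}\,|W_k\rangle,\nonumber\\
|W_k\rangle&=&\binom{n}{k}^{-1/2}\sum_{|x|=k}
|x\rangle_A|x\rangle_B. \label{state}
\end{eqnarray}
Two parity checks, one ancillary electron and single-spin operations
make a deterministic controlled-not (CNOT) gate \cite{Beenakker}.
CNOT gates and spin rotations make an exact Toffoli gate
\cite{Barenco}. Hence, if a Boolean circuit of size $G$ computes a
function $f$, Bob can perform
$|u\rangle|v\rangle\to|u\rangle|v\oplus f(u)\rangle$ exactly with
$O(G)$ parity checks \cite{Bennett73}. He first uses this to measure
the weight of his spins, as in the Schmidt projection method. The
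result is a binomial variable $K$, which equals $k$ with the
probability
\begin{eqnarray}
P_k=\binom{n}{k}p^kq^{n-k},
\end{eqnarray}
and the electrons are left in the state $|W_k\rangle$.

The next step is the central one. Let $\mathcal{Y}$ be a nonempty
set of $m$-bit strings, and assign to each $y\in\mathcal{Y}$ an
$n$-bit string $z(y)$ of weight $k$. We show that Bob alone can
perform, with certainty, the transformation
\begin{eqnarray}
|W_k\rangle\;\longrightarrow\;\frac{1}{\sqrt{|\mathcal{Y}|}}
\sum_{y\in\mathcal{Y}}|z(y)\rangle_A|y\rangle_C, \label{steer}
\end{eqnarray}
where $C$ consists of $m$ of his own electrons and Alice's electrons
are listed in an order that he announces. The general conversions of
Lo and Popescu \cite{LP} and Nielsen \cite{Nielsen} also use a
measurement on one side only, but they end with a collective unitary
operation on the other side. We avoid that operation by sorting
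random keys in superposition, a tool used by Berry \emph{et al.}
\cite{Berry} to antisymmetrize wave functions.

Bob prepares $C$ in the uniform superposition over $\mathcal{Y}$. He
also prepares $n$ keys $r=(r_1,\dots,r_n)$, each of
$\lceil2\log_2n\rceil$ bits, in the uniform superposition over all
lists of distinct keys. For this he applies Hadamard operations and
measures whether any two keys agree. An attempt fails with a
probability of at most $\binom{n}{2}/n^2<1/2$, and it can be
repeated because the pairs are not involved. Up to normalization,
the state is now
\begin{eqnarray}
\sum_{y\in\mathcal{Y}}\sum_{|x|=k}\sum_{r}
|x\rangle_A|x,r\rangle_B|y\rangle_C. \label{before}
\end{eqnarray}
Let $\sigma(1),\dots,\sigma(n)$ be the positions $j$ in increasing
lexicographic order of $(x_j,r_j)$. Let $\tau(1),\dots,\tau(n)$ be
the positions $i$ in increasing lexicographic order of $(z_i(y),i)$.
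We define a permutation $\pi$ and a list $s$ by
\begin{eqnarray}
\pi=\sigma\circ\tau^{-1},\qquad s_l=r_{\sigma(l)}. \label{forward}
\end{eqnarray}
The list $s$ consists of distinct keys, and it increases along its
first $n-k$ entries and along its last $k$ entries. The set
$\mathcal{S}$ of such lists does not depend on $y$. Since $x$ and
$z(y)$ are both sorted into $0^{n-k}1^k$, we have
\begin{eqnarray}
x_{\pi(i)}=z_i(y),\qquad r_{\pi(\tau(l))}=s_l. \label{backward}
\end{eqnarray}
Conversely, take any permutation $\pi$ and any $s\in\mathcal{S}$,
and define $(x,r)$ by Eq.~(\ref{backward}). Then $|x|=k$, the keys
are distinct, and $\pi\circ\tau$ is the sorting order of
$(x_j,r_j)$. So for each $y$, Eq.~(\ref{forward}) is a bijection
onto all the pairs $(\pi,s)$.

Bob computes $(\pi,s)$ from $(x,r,y)$ into fresh ancillas, and then
erases $(x,r)$ by computing it from $(\pi,s,y)$. The state
(\ref{before}) becomes
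\begin{eqnarray}
\sum_{\pi}\sum_{s\in\mathcal{S}}|\pi,s\rangle_B
\sum_{y\in\mathcal{Y}}|y\rangle_C
\bigotimes_{i=1}^{n}|z_i(y)\rangle_{a_{\pi(i)}},
\end{eqnarray}
where $a_j$ is Alice's $j$th electron. Bob measures $\pi$ and $s$
and announces $\pi$, and Alice renames $a_{\pi(i)}$ as $a_i$. Every
outcome gives Eq.~(\ref{steer}). Each of the maps (\ref{forward})
and (\ref{backward}), and also the test of the keys, takes a fixed
number of sorts of $n$ records of $O(\log n)$ bits. Batcher's
network sorts with $O(n\log^2n)$ comparisons \cite{Batcher}. Apart
from preparing $C$ and computing $z(y)$, the step thus costs
$O(n\log^3n)$ parity checks on average.

To obtain perfect pairs, Bob takes $m=\min(k,n-k)$,
$\mathcal{Y}=\{0,1\}^m$ and
\begin{eqnarray}
z(y)=(y,\;\bar y,\;1^{k-m}0^{n-k-m}),
\end{eqnarray}
where $\bar y$ is the bitwise complement of $y$. Alice's last $n-2m$
electrons factor out of Eq.~(\ref{steer}), and the rest is
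\begin{eqnarray}
\bigotimes_{i=1}^{m}\frac{1}{\sqrt2}
\big(|010\rangle+|101\rangle\big)_{a_ia_{m+i}c_i},
\end{eqnarray}
where $c_i$ is the $i$th electron of $C$. Alice applies a Hadamard
operation to $a_{m+i}$ and measures it in the basis
$Z=\{|0\rangle,|1\rangle\}$. If she finds $1$, she flips the phase
of $a_i$. Each pair $a_ic_i$ is then in the state
$|\phi^+\rangle=(|00\rangle+|11\rangle)/\sqrt2$. The mean number of
perfect pairs is
\begin{eqnarray}
N_n=\sum_{k=0}^{n}P_k\min(k,n-k). \label{yield}
\end{eqnarray}
From $\min(K,n-K)=n/2-|K-n/2|$ and
$\langle|K-np|\rangle\le\sqrt{npq}$, we get
\begin{eqnarray}
n\mu-\sqrt{npq}\;\le\;N_n\;\le\;n\mu. \label{rate}
\end{eqnarray}

Let us compare this with Ref.~\cite{SDZ}. Both ECPs give $2pq$ Bell
pairs from two inputs. From three inputs we obtain $3pq$ instead of
$2pq$, and from four we obtain $4pq+4p^2q^2$ instead of
$4pq+2p^2q^2$. For large $n$, the first round of Ref.~\cite{SDZ}
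gives $pq=\mu-\mu^2$ Bell pairs per input. It leaves $(p^2+q^2)/2$
residual pairs per input, whose smaller squared coefficient is
$\mu^2/(p^2+q^2)$. By the bound (\ref{conv1}) proved below, all the
later rounds together add at most $\mu^2/2$. The rate of
Ref.~\cite{SDZ} is therefore at most $\mu-\mu^2/2$, which is below
ours for every entangled input. At $p=1/2$ it is
$1/4+1/16+\cdots=1/3$, and ours is $1/2$.

The rate doubles if a very small error is accepted. Fix the number
$m\le n$ of output pairs in advance. After finding $k$, Bob uses
\begin{eqnarray}
\mathcal{Y}_{k,m}&=&\{y\in\{0,1\}^m:\;0\le k-|y|\le n-m\},
\nonumber\\
z(y)&=&(y,\;1^{k-|y|}0^{\,n-m-k+|y|}). \label{set}
\end{eqnarray}
The set $\mathcal{Y}_{k,m}$ consists of exactly those strings that
can appear on $m$ given positions of a string of weight $k$. Alice
applies Hadamard operations to her last $n-m$ electrons, measures
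them, and sends the results $e_1,\dots,e_{n-m}$ to Bob. The
measurement multiplies the term $y$ by
$(-1)^{e_1+\cdots+e_{k-|y|}}$, and Bob removes this sign by acting
on $C$. The parties are left with
$|\mathcal{Y}_{k,m}|^{-1/2}\sum_{y\in\mathcal{Y}_{k,m}}
|y\rangle_A|y\rangle_C$, whose squared overlap with
$|\phi^+\rangle^{\otimes m}$ is $2^{-m}|\mathcal{Y}_{k,m}|$. The
fidelity of the whole output is thus
\begin{eqnarray}
F_{n,m}&=&\sum_{k=0}^{n}P_k\,2^{-m}|\mathcal{Y}_{k,m}|\nonumber\\
&=&\Pr[\,0\le K-J\le n-m\,], \label{fid}
\end{eqnarray}
where $J$ is the weight of $m$ fair bits independent of $K$.

The event in Eq.~(\ref{fid}) says that $K-J$ and $(n-K)-(m-J)$ are
both nonnegative. Their means are $np-m/2$ and $nq-m/2$, and each is
a sum of at most $2n$ independent terms of unit range. For any
$\delta>0$, Hoeffding's inequality \cite{Hoeffding} gives
\begin{eqnarray}
F_{n,m}&\ge&1-2e^{-\delta^2n}\quad\text{if }m\le2(\mu-\delta)n,
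\label{below}\\
F_{n,m}&\le&e^{-\delta^2n}\qquad\quad\;\text{if }m\ge2(\mu+\delta)n.
\label{above}
\end{eqnarray}
So the Procrustean rate $2\mu$, which is more than twice that of
Ref.~\cite{SDZ}, is reached without knowing $\alpha$ and $\beta$.
The error in Eq.~(\ref{below}) refers to all $m$ pairs together. For
comparison, a Procrustean filter set from an estimate of accuracy
$n^{-1/2}$ leaves an error of order $1/n$ in each pair, and hence an
error of order one in the whole output.

Preparing $C$ is cheap here too. If $|\mathcal{Y}_{k,m}|\ge2^{m-1}$,
Bob applies Hadamard operations and tests membership in
$\mathcal{Y}_{k,m}$, which takes at most two attempts on average.
Otherwise he prepares the spins one after another by controlled
rotations. This has a polynomial cost, since the conditional
distribution of each bit depends only on the weight of the preceding
ones. The second case has a probability of at most $2(1-F_{n,m})$.
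For fixed $\delta$ in Eq.~(\ref{below}), the mean cost therefore
remains $O(n\log^3n)$.

We next prove that neither Eq.~(\ref{yield}) nor Eq.~(\ref{fid}) can
be improved. Consider any one-sided ECP. We regard every discarded
system as measured, and call a complete record of outcomes a branch.
A branch acts on the input as a product operator $M=M_A\otimes M_B$,
and $\sum M^\dagger M\le1$. Suppose that it outputs $m\le n$ pairs.
Alice has then measured at least $n-m$ of her input electrons
separately, so $M_A=M_S\otimes\langle v|$, where $M_S$ acts on a set
$S$ of $m$ inputs and $\langle v|$ acts on the others. Thus
\begin{eqnarray}
M|W_k\rangle\propto\sum_{|x|=k}\langle v|x_{\bar S}\rangle\;
M_S|x_S\rangle\otimes M_B|x\rangle .
\end{eqnarray}
Every restriction $x_S$ lies in $\mathcal{Y}_{k,m}$, and so
\begin{eqnarray}
\text{Schmidt rank of }M|W_k\rangle\;\le\;|\mathcal{Y}_{k,m}|.
\label{rank}
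\end{eqnarray}

Suppose first that the announced pairs are perfect for all $\alpha$
and $\beta$. At most $n$ pairs can be announced, as the Schmidt rank
cannot grow. Let $Q$ project onto the orthogonal complement of
$|\phi^+\rangle^{\otimes m}$. By Eq.~(\ref{state}),
$\alpha^{-n}QM|\Psi\rangle$ is a polynomial in $\beta/\alpha$. It
vanishes identically, so $QM|W_k\rangle=0$ for each $k$. Hence
$M|W_k\rangle$ is zero or has the Schmidt rank $2^m$. In the second
case Eq.~(\ref{rank}) forces $\mathcal{Y}_{k,m}$ to contain both
$0^m$ and $1^m$, which means $m\le\min(k,n-k)$. The branches with at
least $j$ output pairs therefore annihilate every $|W_k\rangle$ with
$\min(k,n-k)<j$. With $\sum M^\dagger M\le1$, this gives
\begin{eqnarray}
\Pr[\,m\ge j\,]\;\le\;\Pr[\,\min(K,n-K)\ge j\,]. \label{conv1}
\end{eqnarray}
Our first protocol attains this bound for all $n$, $j$, $\alpha$ and
$\beta$ at once. Summing over $j\ge1$ shows that $N_n$ is the
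largest possible mean yield.

Suppose now that the ECP always outputs $m$ pairs, which need not be
perfect. The squared overlap of a normalized state of Schmidt rank
$R$ with $|\phi^+\rangle^{\otimes m}$ is at most $2^{-m}R$
\cite{TH}. By Eq.~(\ref{rank}), the fidelity obtained from the input
$\rho=\sum_kP_k|W_k\rangle\langle W_k|$ is at most $F_{n,m}$. We now
average over a symmetry of the input, as in Ref.~\cite{MH}. The mean
of $|\Psi\rangle\langle\Psi|$ over the phase of $\beta$ is $\rho$,
so the fidelity $F(\alpha,\beta)$ of the ECP satisfies
\begin{eqnarray}
\min_{\arg\beta}F(\alpha,\beta)\;\le\;F_{n,m}. \label{conv2}
\end{eqnarray}
Our second protocol attains this bound for all $n$, $m$ and $p$,
even though the competing ECP may be designed for the true value of
$p$. Complete knowledge of the state does not raise the rate either.
The Cauchy-Schwarz inequality gives
$|\Psi\rangle\langle\Psi|\le(n+1)\rho$, so
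$F(\alpha,\beta)\le(n+1)F_{n,m}$. By Eq.~(\ref{above}), this tends
to zero at every rate above $2\mu$.

The sorting step needs many ancillas. If Bob has only two at a time,
he can still approach $N_n$ by iterating a weak parity check. He
prepares a probe electron in the state
$\cos\theta|0\rangle+\sin\theta|1\rangle$, with $0<\theta<\pi/4$,
and applies a controlled phase flip between the probe and each of
two spins. This takes four ordinary parity checks. He then measures
whether the probe is orthogonal to its initial state, and we call
this outcome a click. With $\eta=\sin^22\theta$, the two outcomes
act on the spins as
\begin{eqnarray}
M_{\rm click}=\sqrt{\eta}\,\Pi_{o},\qquad
M_{\rm none}=\Pi_{e}+\sqrt{1-\eta}\,\Pi_{o},
\end{eqnarray}
where $\Pi_e$ and $\Pi_o$ project onto even and odd parity. In one
round, Bob applies this check once to every couple formed from his
$n'$ remaining electrons. A string $x$ has $|x|(n'-|x|)$ odd
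couples. If a given set of $l$ couples clicks, the amplitude of $x$
is therefore multiplied by
\begin{eqnarray}
\eta^{l/2}(1-\eta)^{[\,|x|(n'-|x|)-l\,]/2} \label{weak}
\end{eqnarray}
when all these couples are odd in $x$, and by zero otherwise.

We call a click isolated if it shares no electron with another click
of the same round. Bob sets aside the couples with isolated clicks.
He measures the electrons of all the other clicks in the basis $Z$
and discards them. The factor (\ref{weak}) depends only on $|x|$,
and an odd couple has weight one in both of its configurations. So
each isolated couple factors out, with Alice's two electrons, in the
state $(|01\rangle_A|01\rangle_B+|10\rangle_A|10\rangle_B)/\sqrt2$.
One Hadamard operation and one measurement on each side, followed by
a phase flip if the results differ, turn it into a perfect
$|\phi^+\rangle$. The amplitudes of the electrons without a click
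again depend only on their weight, and these electrons enter the
next round.

All the checks are diagonal in the basis $Z$. Their statistics are
thus those of a classical random string $x$ in which each remaining
odd couple clicks independently with the probability $\eta$ in each
round. An odd couple meets at most $n-2$ others, so a click is
isolated with a probability of at least $1-n\eta$. Each click
removes at most one $0$ and one $1$. If $n_0$ zeros and $n_1$ ones
remain after $T$ rounds, there have been at least
$\min(K,n-K)-\min(n_0,n_1)$ clicks. Moreover,
$\min(n_0,n_1)\le n_0n_1$, and each of the $n_0n_1$ remaining odd
couples has failed to click $T$ times. Hence
$\langle n_0n_1\rangle\le n^2(1-\eta)^T/4$. For $\eta<1/n$, the mean
number of perfect pairs is at least
\begin{eqnarray}
(1-n\eta)\Big[N_n-\frac{n^2}{4}(1-\eta)^T\Big],
\end{eqnarray}
which tends to $N_n$ as $\eta\to0$ and $\eta T\to\infty$.

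To go beyond these rates, Alice needs operations on two electrons.
We now show that she reaches the entropy with a constant number of
parity checks per pair. We use the following result of Druk and
Ishai \cite{DI}, which builds on Ref.~\cite{IKOS}. For all
$m\le n'$, there is a random binary $m\times n'$ matrix $L$ such
that $Lx$ (modulo 2) is uniformly distributed for every $x\ne0$, and
such that each realization of $x\mapsto Lx$ is computed by $O(n')$
two-input XOR gates.

Let $t=\lceil\log_2(n+1)\rceil$. If $\min(k,n-k)\le t$, the parties
output nothing. Otherwise, let $\mathcal{X}$ be the set of strings
of length $n-2t$ and weight $k-t$, and put $D=|\mathcal{X}|$ and
$m=\lfloor\log_2D\rfloor$. The mean number of ordered pairs
$x,x'\in\mathcal{X}$ with $Lx=Lx'$ is
\begin{eqnarray}
D+D(D-1)2^{-m}\le2D^22^{-m}.
\end{eqnarray}
Fix an $L$ for which this number does not exceed its mean. By the
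Cauchy-Schwarz inequality the number is at least
$D^2/|L(\mathcal{X})|$, so $L(\mathcal{X})$ contains at least half
of all $m$-bit strings.

Perfect pairs require all the strings, and we reach them by a
standard argument for covering codes \cite{Cohen}. If a set $V$
misses a fraction $\epsilon$ of the strings, then
$V\cup(V\oplus v)$ misses a fraction $\epsilon^2$ on average over
$v$. We can thus choose $v_1,\dots,v_t$ in turn so that the missing
fraction falls to at most $2^{-2^t}<2^{-m}$, that is, to zero. Every
$y\in\{0,1\}^m$ can then be written as
\begin{eqnarray}
y=Lx\oplus w_1v_1\oplus\cdots\oplus w_tv_t, \label{decode}
\end{eqnarray}
with $x\in\mathcal{X}$ and $w\in\{0,1\}^t$. We fix one solution for
each $y$ and put $z(y)=(x,w,\bar w)$, which has length $n$ and
weight $k$. All these choices depend only on $n$ and $k$ and are
made in advance.

Bob announces $k$ and performs the step (\ref{steer}) with
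$\mathcal{Y}=\{0,1\}^m$. Alice evaluates Eq.~(\ref{decode}). She
computes $Lx$ with $O(n)$ XOR gates. She also computes all the
$2^t\le2n$ parities of $w$, each from an earlier one with one gate,
and adds the appropriate parity to each bit of $Lx$. An XOR gate
into a fresh electron takes two CNOT gates, so she makes $O(n)$
parity checks in all, with a constant independent of $p$. She now
holds $|y\rangle|f(y)\rangle$, where the content $f(y)$ of her other
electrons is a known function of $y$. She applies Hadamard
operations to those electrons and measures them. Given the results
$e$, Bob removes the sign $(-1)^{e\cdot f(y)}$, and the state is
exactly $|\phi^+\rangle^{\otimes m}$.

Except with an exponentially small probability,
$\min(K,n-K)\ge\mu n/2$. For such $k$, and for $n$ so large that
$t\le\mu n/4$,
\begin{eqnarray}
\frac{D}{\binom{n}{k}}=
\frac{\prod_{i=0}^{t-1}(k-i)(n-k-i)}{\prod_{i=0}^{2t-1}(n-i)}
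\ge\Big(\frac{\mu}{4}\Big)^{2t}.
\end{eqnarray}
The mean of $\log_2\binom{n}{K}$ is $nH(p)$ minus the entropy of
$K$, which is at most $\log_2(n+1)\le t$. The mean number of perfect
pairs is therefore
\begin{eqnarray}
\langle m\rangle&\ge&nH(p)-t-2t\log_2(4/\mu)-1-o(1)\nonumber\\
&=&nH(p)-O(\log n). \label{entropy}
\end{eqnarray}
The loss has the same order as in Refs.~\cite{Kaye,MH,BCG}. The
price is paid by Bob, for whom we know no general way to compute
$z(y)$ with fewer than exponentially many gates. If the pairs are
treated in blocks of length $b=\lceil\log_2n\rceil$, his total cost
is polynomial in $n$. Alice's cost is then still $O(n)$, and the
rate $H(p)-O(b^{-1}\log b)$ still tends to the entropy. We leave
open whether Eq.~(\ref{entropy}) can be reached with a linear cost
for Alice and a polynomial cost for Bob.

Alice's linear cost is necessary. Consider any ECP whose output is
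perfect for all $\alpha$ and $\beta$, and a branch $M$ with $m$
output pairs in which Alice makes $g$ two-electron operations of any
kind. Some $u\ge m-2g$ of her output electrons take part in none of
them. If $M|W_k\rangle\ne0$, it is proportional to
$|\phi^+\rangle^{\otimes m}$ as before, so these $u$ electrons are
maximally mixed. They must then be input electrons, and the argument
for Eq.~(\ref{rank}) shows that their reduced state has a rank of at
most $|\mathcal{Y}_{k,u}|$. Hence $u\le\min(k,n-k)$, and
Eq.~(\ref{conv1}) holds with $m-2g$ in place of $m$. Summing over
$j\ge1$ gives
\begin{eqnarray}
\langle g\rangle\;\ge\;\frac{\langle m\rangle-N_n}{2}.
\end{eqnarray}
Since $N_n\le n\mu$ and $H(p)\ge2\mu$, reaching the entropy requires
$\langle g\rangle\ge n\mu/2-o(n)$.

All these results extend to any number of parties who share $n$
copies of the state
\begin{eqnarray}
\alpha|00\cdots0\rangle+\beta|11\cdots1\rangle .
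\end{eqnarray}
Every party other than Bob holds the same string $x$ as Alice and
repeats her operations. The signs produced by their measurements
multiply, and Bob removes the product. The output consists of
Greenberger-Horne-Zeilinger (GHZ) states, with the yields
(\ref{yield}) and (\ref{entropy}) and the fidelity (\ref{fid}). The
upper bounds also remain valid, because $m$ GHZ states are maximally
entangled with the Schmidt rank $2^m$ between Alice and all the
other parties together. In the one-sided protocols, a single
laboratory with charge detectors thus serves the whole network.

In conclusion, we have determined how much entanglement can be
concentrated from electron pairs with unknown coefficients when one
party acts only on single spins. The largest mean number of perfect
pairs is $\langle\min(K,n-K)\rangle$, and the largest worst-case
fidelity for $m$ pairs is $\Pr[0\le K-J\le n-m]$. Both are attained
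for every $n$ with PBSs, charge detectors and single-spin
operations. The corresponding rates $\mu$ and $2\mu$ exceed that of
the iterated two-pair ECP for every entangled input. Perfect pairs
at the entropy of entanglement require the second party to make a
number of parity checks proportional to $n$, and this number
suffices.

\begin{thebibliography}{99}
\bibitem{purify} C. H. Bennett, G. Brassard, S. Popescu, B.
Schumacher, J. A. Smolin, and W. K. Wootters, Phys. Rev. Lett.
\textbf{76}, 722 (1996).

\bibitem{Deutsch} D. Deutsch, A. Ekert, R. Jozsa, C. Macchiavello,
S. Popescu, and A. Sanpera, Phys. Rev. Lett. \textbf{77}, 2818
(1996).

\bibitem{Takagi} R. Takagi, K. Watanabe, T. Matsuura, H. Arai, and
M. Hayashi, arXiv:2609.40215.

\bibitem{BBPS} C. H. Bennett, H. J. Bernstein, S. Popescu, and B.
Schumacher, Phys. Rev. A \textbf{53}, 2046 (1996).

\bibitem{Kaye} P. Kaye and M. Mosca, J. Phys. A \textbf{34}, 6939
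(2001).

\bibitem{MH} K. Matsumoto and M. Hayashi, Phys. Rev. A \textbf{75},
062338 (2007).

\bibitem{BCG} R. Blume-Kohout, S. Croke, and D. Gottesman, IEEE
Trans. Inf. Theory \textbf{60}, 334 (2014); arXiv:0910.5952.

\bibitem{RB} J. M. Renes and J.-C. Boileau, Phys. Rev. A
\textbf{78}, 032335 (2008).

\bibitem{Yamamoto} T. Yamamoto, M. Koashi, and N. Imoto, Phys. Rev.
A \textbf{64}, 012304 (2001).

\bibitem{Zhao} Z. Zhao, J.-W. Pan, and M. S. Zhan, Phys. Rev. A
\textbf{64}, 014301 (2001).

\bibitem{Orthey} A. C. Orthey, A. Philip, T. V. Kondra, and A.
Streltsov, arXiv:2509.09423.

\bibitem{Beenakker} C. W. J. Beenakker, D. P. DiVincenzo, C. Emary,
and M. Kindermann, Phys. Rev. Lett. \textbf{93}, 020501 (2004).

\bibitem{SDZ} Y.-B. Sheng, F.-G. Deng, and H.-Y. Zhou, Phys. Lett. A
\textbf{373}, 1823 (2009); arXiv:0811.0050.

\bibitem{Ren} B.-C. Ren, T.-J. Wang, M. Hua, F.-F. Du, and F.-G.
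Deng, arXiv:1202.2163.

\bibitem{Sheng12} Y.-B. Sheng, L. Zhou, W.-W. Cheng, L.-Y. Gong, and
S.-M. Zhao, arXiv:1202.2666.

\bibitem{Barenco} A. Barenco \emph{et al.}, Phys. Rev. A
\textbf{52}, 3457 (1995).

\bibitem{Bennett73} C. H. Bennett, IBM J. Res. Dev. \textbf{17}, 525
(1973).

\bibitem{LP} H.-K. Lo and S. Popescu, Phys. Rev. A \textbf{63},
022301 (2001).

\bibitem{Nielsen} M. A. Nielsen, Phys. Rev. Lett. \textbf{83}, 436
(1999).

\bibitem{Berry} D. W. Berry \emph{et al.}, npj Quantum Inf.
\textbf{4}, 22 (2018).

\bibitem{Batcher} K. E. Batcher, in \emph{Proceedings of the AFIPS
Spring Joint Computer Conference} (1968), p. 307.

\bibitem{Hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58},
13 (1963).

\bibitem{TH} B. M. Terhal and P. Horodecki, Phys. Rev. A
\textbf{61}, 040301(R) (2000).

\bibitem{DI} E. Druk and Y. Ishai, in \emph{Proceedings of the 5th
Conference on Innovations in Theoretical Computer Science} (ACM,
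2014), p. 169.

\bibitem{IKOS} Y. Ishai, E. Kushilevitz, R. Ostrovsky, and A. Sahai,
in \emph{Proceedings of the 40th ACM Symposium on Theory of
Computing} (ACM, 2008), p. 433.

\bibitem{Cohen} G. D. Cohen, IEEE Trans. Inf. Theory \textbf{29},
352 (1983).
\end{thebibliography}

\end{document}
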